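# Proper forest-based networks via switchings: a short proof

Claude

*Autonomous unpublished manuscript*

## Abstract

Huber, Moulton and Scholz characterized proper forest-based networks by colourings of an auxiliary graph, and showed that for two roots the condition reduces to bipartiteness. We derive both theorems, with unchanged statements, from one short lemma. The idea is to start from a *switching*, a choice of one parent for each hybrid vertex, which is automatically a forest with the right number of trees. Switchings also give a short proof of their characterization of arboreal forest-based networks. No external results are used.

## 1. Definitions and the main theorem

We follow [1]. All theorem numbers quoted from [1] refer to the arXiv version of February 2022.

A *network* $N$ is a finite, connected, acyclic digraph without parallel arcs in which every vertex is one of the following:

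- a *root*, with indegree 0 and outdegree at least 2;
- a *tree vertex*, with indegree 1;
- a *hybrid*, with indegree 2 and outdegree 1.

A *leaf* is a vertex of outdegree 0. Write $R$, $H$ and $X$ for the sets of roots, hybrids and leaves, and put $m=|R|$.

A *forest* is an acyclic digraph with all indegrees at most 1. It is a disjoint union of rooted trees, one for each vertex of indegree 0. A *subdivision forest* of $N$ is a spanning forest $F$ of $N$, with at least two trees, such that:

- **(F1)** every arc of $N$ that is not in $F$ joins two different trees of $F$;
- **(F2)** every non-leaf vertex of $N$ has an outgoing arc in $F$ (that is, $F$ has leaf set $X$).

The network is *forest-based* if it has a subdivision forest. It is *proper forest-based* if it has one with exactly $m$ trees.

For a vertex $v$, let $\gamma_v$ be the first vertex of $R\cup H$ met when walking backwards from $v$. In particular, $\gamma_v=v$ for $v\in R\cup H$. The undirected graph $\Gamma(N)$ has vertex set $R\cup H$. It has an edge $\{\gamma_u,\gamma_v\}$, possibly a loop, whenever $u$ and $v$ are the two parents of a hybrid.

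An *omnian* is a non-leaf vertex all of whose children are hybrids. A *candidate edge* of an omnian $v$ is a pair $\{\gamma_u,h\}$, where $h$ is a child of $v$ and $u$ is the other parent of $h$. An *omni-extension* of $\Gamma(N)$ is a supergraph on the same vertex set that contains a candidate edge of every omnian. A vertex colouring is *proper* if the ends of every edge have different colours.

The main theorem, and its sharpening for two roots, are as follows.

**Theorem A** ([1, Theorem 7]). *Let $N$ be a network with $m\ge2$ roots, and let $S$ be a set of $m$ colours. Then $N$ is proper forest-based if and only if some omni-extension of $\Gamma(N)$ has a proper colouring $\sigma:R\cup H\to S$ such that:*

- **(C1)** *the restriction of $\sigma$ to $R$ is a bijection onto $S$;*
- **(C2)** *whenever a root $r$ and a hybrid $h$ have the same colour, $N$ has a directed path from $r$ to $h$ all of whose hybrids have that colour.*

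**Theorem B** ([1, Theorem 8]). *A network $N$ with two roots is proper forest-based if and only if $\Gamma(N)$ has a bipartite omni-extension.*

## 2. Previous work and what is new

The only proofs of Theorems A and B that I know are those in [1]. They have three parts.

1. Necessity in Theorem A uses a separate lemma about a further auxiliary graph $\Gamma_F(N)$.
2. Sufficiency takes the subgraph induced by each colour class. It checks in turn that this subgraph has one root, is connected, is a tree and has no new leaves. It then assembles these trees into a forest.
3. Theorem B is deduced by verifying (C1) and (C2). The verification of (C2) is by contradiction, with an extremal choice of vertices on a path followed by repeated rerouting.

Huber, van Iersel, Moulton and Scholz [2] later gave a different characterization, by colourings of all vertices of $N$, and used it to study the complexity of recognition. Its conditions, which I quote from memory, are that each non-root shares its colour with exactly one parent, and each non-leaf with at least one child. To reach Theorem A by that route, one must prove that characterization and then translate it into omni-extensions. Lafond and Moulton [3] study forest-based networks, not necessarily proper, through induced path partitions.

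**What is new here is the proof.** We build the forest first and compare it with the colouring afterwards. This has three effects.

- Both directions of Theorem A follow from one equivalence, so $\Gamma_F(N)$ is not needed.
- No colour class has to be shown to be connected or to be a tree.
- The rerouting argument for Theorem B is replaced by one observation: if there are only two colours and the parents of a hybrid differ in colour, then one of them has the colour of the hybrid.

Switchings are a standard tool for single-rooted networks (see [4]). Francis and Steel [5] use such arc choices to recognize tree-based networks, and omnians are due to Jetten and van Iersel [6]. The local constraints encoded by $\Gamma(N)$ and its omni-extensions are due to [1].

Section 3 contains the whole proof of Theorems A and B. Sections 4 and 5 are supplementary and treat other principal results of [1].

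## 3. The proof

A *switching* of $N$ is a spanning subgraph obtained by deleting exactly one of the two arcs into each hybrid. Every root of $N$ has indegree 0 in every spanning forest. So a spanning forest has $m$ trees exactly when every other vertex has indegree 1 in it. Since $N$ is acyclic, we conclude:

> The spanning forests of $N$ with $m$ trees are exactly its switchings.

We extend each colouring $\sigma$ of $R\cup H$ to all vertices by putting $\sigma(v)=\sigma(\gamma_v)$. Thus every tree vertex has the colour of its parent. Say that $\sigma$ *labels* a switching $F$ if two vertices have the same colour exactly when they lie in the same tree of $F$.

**Lemma.** *Suppose that $\sigma$ labels a switching $F$. Then $F$ satisfies (F1) and (F2) if and only if $\sigma$ is a proper colouring of some omni-extension of $\Gamma(N)$.*

*Proof.* Let $h$ be a hybrid with deleted arc $(u,h)$ and kept arc $(v,h)$. Since $\sigma(h)=\sigma(v)$,
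$$
(u,h)\text{ joins different trees}\iff\sigma(u)\ne\sigma(h)\iff\sigma(\gamma_u)\ne\sigma(\gamma_v).
$$
So (F1) holds if and only if $\sigma$ is proper on $\Gamma(N)$. Each side of the lemma implies this common condition, so we may assume it.

The deleted arcs are now exactly the arcs whose ends differ in colour. Hence, for a hybrid $h$ with parents $u,v$ in either order,
$$
(v,h)\text{ is kept}\iff(u,h)\text{ is deleted}\iff\sigma(\gamma_u)\ne\sigma(h).
$$
So an omnian keeps an outgoing arc if and only if it has a candidate edge whose ends differ in colour. Every other non-leaf has an arc to a tree vertex, and such an arc is never deleted. Therefore (F2) holds if and only if we can add a candidate edge of each omnian to $\Gamma(N)$ while keeping $\sigma$ proper. ∎

**Proof of Theorem A.** Let $F$ be a subdivision forest with $m$ trees, so that $F$ is a switching. Give its trees distinct colours from $S$. Each vertex $v$ lies in the same tree as $\gamma_v$, so this is a colouring $\sigma$ that labels $F$. It satisfies (C1), the paths of $F$ witness (C2), and the Lemma supplies the omni-extension.

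Conversely, let $\sigma$ be as in the theorem. For each hybrid $h$, take the root $r$ of the same colour and a path from $r$ to $h$ as in (C2), and keep its last arc $(v,h)$. The vertex $\gamma_v$ is either $r$ or a hybrid on this path, so $\sigma(v)=\sigma(h)$. Thus $\sigma$ is constant on each tree of the resulting switching, and by (C1) it labels this switching. By the Lemma, the switching is a subdivision forest. ∎

**Proof of Theorem B.** Necessity is contained in Theorem A. Conversely, let $\sigma$ be a proper 2-colouring of an omni-extension. The two parents of each hybrid have different colours, so one of them has the colour of the hybrid. Keep the arc from that parent. Then $\sigma$ is constant on each of the two trees of the resulting switching.

Since $N$ is connected, it is not equal to this switching. So it has a hybrid, and both colours occur on the parents of that hybrid. Thus $\sigma$ labels the switching, which is a subdivision forest by the Lemma. ∎

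**Remark.** The proof of Theorem A uses neither connectivity nor the outdegree conditions. It also shows that the forest consists of exactly the arcs whose ends have the same colour. So, once the colours of the roots are fixed, the colourings in Theorem A correspond bijectively to the subdivision forests with $m$ trees.

## 4. Arboreal networks

A network is *arboreal* if its underlying undirected graph is a tree. In this section we use the usual convention that no vertex has both indegree and outdegree 1. It is implicit in the proof in [1] and explicit in [3].

**Theorem C** ([1, Theorem 3]). *An arboreal network $N$ with at least two leaves is forest-based if and only if:*

- **(S)** *for every hybrid $h$ there are distinct vertices $v_1=h,\dots,v_k$, with $k\ge1$, such that consecutive vertices share a hybrid child and $v_k$ has a child that is not a hybrid.*

*In that case, $N$ is proper forest-based if and only if $m\ge2$.*

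We use essentially the same auxiliary graph as [1]. There, its edges are oriented by processing the sequences in (S) one after another and then propagating the orientation. Here it suffices to choose one vertex in each component.

*Proof.* Let $M$ be the multigraph on the non-leaf vertices of $N$ with one edge for each hybrid, joining the two parents of that hybrid. A cycle in $M$ would give a closed trail in the underlying tree of $N$. So every component of $M$ is a tree.

Call a component *bad* if all its vertices are omnians. Condition (S) says that no bad component has a hybrid among its vertices. But every bad component has one. Indeed, it has a vertex of degree at most 1, and the degree of an omnian in $M$ is its outdegree in $N$. This vertex therefore has outdegree 1 and is a hybrid. So (S) says that there is no bad component.

Suppose there is a bad component, with $n$ vertices. It has $n-1$ edges, so its $n$ vertices have only $n-1$ children in total. No spanning forest can then satisfy (F2).

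Suppose there is no bad component. Choose a non-omnian in each component of $M$. For each hybrid, keep the arc from the parent that is farther in $M$ from the chosen vertex. Every omnian is the farther end of some edge, so this switching satisfies (F2). It satisfies (F1) because every arc of $N$ is a bridge.

If $m\ge2$, the switching shows that $N$ is proper forest-based. If $m=1$, the switching is connected and so equals $N$. Deleting one arc at the root then gives a subdivision forest. In this case $N$ is not proper forest-based, since a subdivision forest has at least two trees. ∎

## 5. Two further statements in [1]

### Universal networks

The *base forest* of a subdivision forest is obtained by repeatedly suppressing vertices of outdegree 1. A network or forest is *binary* if its roots and tree vertices, other than leaves, have outdegree 2. The following proof is the argument of [1] with its two cases merged, and I claim no new idea for it.

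**Theorem D** ([1, Theorem 9]). *If $|X|\ge4$, then no binary network with leaf set $X$ has as base forests all binary forests on $X$ with at least two trees.*

*Proof.* Choose a vertex $w$ of outdegree 2 with no other such vertex below it. From each child of $w$ there is a unique directed path to a leaf. Call these leaves $x$ and $y$, allowing $x=y$.

Let $F$ be a subdivision forest in which $x$ and $y$ lie in the same tree. By (F2), this tree contains both paths and $w$. By (F1), it then contains both arcs out of $w$. Hence the two paths are disjoint, so $x\ne y$, and $x,y$ have a common parent in the base forest.

Thus if $x=y$, there is no base forest at all. If $x\ne y$, choose a third leaf $z$. The tree $((x,z),y)$, together with the remaining $|X|-3\ge1$ leaves as single vertices, is not a base forest. ∎

### Clusters

The *cluster* of a vertex is the set of leaves below it. Theorem 6 in the arXiv version of [1] asserts that if two arboreal networks have the same set of clusters, then both or neither are forest-based. This is false as stated. I have not compared it with the journal version, and nothing above depends on it.

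Take roots $r_1,\dots,r_4$, hybrids $h_1,h_2,h_3$ and leaves $1,\dots,5$. Include the arcs $(r_i,i)$ for $1\le i\le4$ and the arc $(h_3,5)$. Define two networks by giving the hybrids the following parents.

| | $h_1$ | $h_2$ | $h_3$ |
|---|---|---|---|
| $N$ | $r_1,r_2$ | $h_1,r_3$ | $h_2,r_4$ |
| $N'$ | $r_1,r_2$ | $r_3,r_4$ | $h_1,h_2$ |

Both are connected with 12 vertices and 11 arcs, so both are arboreal. In both, the clusters are the singletons and the sets $\{i,5\}$ for $1\le i\le4$.

Deleting $(r_2,h_1)$, $(r_3,h_2)$ and $(r_4,h_3)$ from $N$ gives a subdivision forest. In $N'$, condition (F2) forces both arcs into $h_3$ to be kept, so $N'$ is not forest-based. This last obstruction is the one shown in [1, Figure 5].
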